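\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\clh}{\mathcal{H}_H}
\newcommand{\clg}{\mathcal{G}^0}
\newcommand{\cld}{\mathcal{D}}
\newcommand{\cll}{\mathcal{L}}
\newcommand{\veps}{\varepsilon}
\newcommand{\TV}{\operatorname{TV}}

\begin{document}
\title{\textbf{An elementary proof of the large deviation principle for differential equations with a fractional Brownian noise}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the small noise large deviation principle of Budhiraja and Song for equations driven by a fractional Brownian motion with Hurst parameter $H>\frac12$. Cameron--Martin paths have bounded variation, so the equation is stable around them by the ordinary Gronwall lemma. The probabilistic part then needs only estimates for real Gaussian variables. The proof uses no change of measure, no other large deviation theorem and no continuity theorem for the solution map. It also shows that the diffusion coefficient need not be differentiable.
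\end{abstract}

\section{Introduction}
This note concerns the behavior, as $\veps\to0$, of the stochastic differential equation (SDE)
\begin{equation}\label{sde}
X^\veps_t=x_0+\int_0^tb(s,X^\veps_s)\,ds+\sqrt{\veps}\int_0^t\sigma(s,X^\veps_s)\,dB^H_s,\qquad t\in[0,1].
\end{equation}
Here $x_0\in\RR^m$, the coefficients $b$ and $\sigma$ take values in $\RR^m$ and $\RR^{m\times d}$, and $B^H$ is a $d$-dimensional fractional Brownian motion (fBm) with $H\in(\frac12,1)$. The last integral is a Riemann--Stieltjes integral, taken path by path \cite{Y}. Budhiraja and Song \cite[Theorem 3.8]{BS} proved a large deviation principle (LDP) for $X^\veps$ under conditions for which Nualart and R\u{a}\c{s}canu \cite{NR} had shown \eqref{sde} to be well posed. Our aim is to prove their theorem from first principles.

For $H=\frac12$ the corresponding result goes back to Freidlin and Wentzell \cite{FW} and Azencott \cite{A}. For $H>\frac12$ we know of two methods. The one in \cite{BS} is the weak convergence method. It starts from Zhang's variational representation on an abstract Wiener space \cite{Z} and passes to the limit in controlled versions of \eqref{sde}. Along the way it uses Girsanov's theorem, Fernique's theorem and a priori bounds obtained by fractional calculus.

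The other method, due to Ledoux, Qian and Zhang \cite{LQZ} for Brownian rough paths, applies the contraction principle to the solution map. Millet and Sanz-Sol\'e \cite{MS} carried it out for $\frac14<H<\frac12$ and noted that the case $H>\frac12$ is much easier. See \cite[Proposition 19.14]{FVbook} and \cite[Section 2.3]{BO} for statements with autonomous coefficients. This is the shortest route we know, but its work lies in two theorems that it quotes. One is the LDP for Gaussian measures on a Banach space (cf.\ \cite[Section 3.4]{DS}), applied in a H\"older norm. The other is the continuity of the solution in the driving path (cf.\ \cite{L,CDH}). The proof of the latter estimates $\sigma(\cdot,x)-\sigma(\cdot,y)$ in a H\"older or variation norm, which calls for a H\"older continuous derivative of $\sigma$, and then iterates over short time intervals.

We need neither theorem. An LDP only requires comparing a solution $x$ driven by $v+w$ with the solution $y$ driven by $v$, where $v$ is a Cameron--Martin path and $w$ is small. Write
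\[
\sigma(t,x)\,d(v+w)-\sigma(t,y)\,dv=\big(\sigma(t,x)-\sigma(t,y)\big)\,dv+\sigma(t,x)\,dw .
\]
The difference of the coefficients is integrated only against $v$, which has bounded variation, so a Lipschitz bound and Gronwall's lemma handle it. The last term contains no difference, and since $w$ is small it can be bounded on all of $[0,1]$ in one step. It remains to estimate the probability that $\sqrt\veps B^H$ has the form $v+w$. For closed sets this takes a chi-square bound and a union bound. For open sets it takes the density of one normal variable.

Several ingredients are borrowed. That stability near Cameron--Martin paths suffices, and that Gronwall's lemma is the tool for it, is the idea of Azencott's method \cite{A}. There the stability is a probabilistic estimate, while here it is a deterministic inequality. Lemma \ref{lem:var} is an instance of the variation embedding of Friz and Victoir \cite{FV}. Lemma \ref{lem:dyadic} contains dyadic forms of Kolmogorov's chaining and of Young's inequality \cite{Y}. Finite dimensional projection is a classical device for Gaussian large deviations (cf.\ \cite[Chapter 3]{FW}), and dyadic sequence norms have been used for Schilder's theorem (cf.\ \cite{BR,AIP}). Each takes a few lines in the form needed here, and we include the proofs. The contribution is the shortcut provided by Proposition \ref{prop:stab} and the resulting proof as a whole.

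Notation is fixed in Section 2. Section 3 states two propositions and the LDP, and Section 4 proves them.

\section{Notation and Preliminaries}
\subsection{Paths and dyadic increments}
All paths are defined on $[0,1]$. We write $|\cdot|$ for the Euclidean norm of a vector or matrix and $\|\cdot\|_\infty$ for the supremum norm. For an interval $J=[s,t]$, put $|J|=t-s$ and $f(J)=f_t-f_s$, and let $\TV(f;J)$ be the total variation of $f$ on $J$. Let $\cld_k$ be the family of the $2^k$ intervals $[(j-1)2^{-k},j2^{-k}]$, $1\le j\le 2^k$. We measure regularity by the seminorm
\[
[f]_\alpha=\sup_{k\ge0}\ \max_{J\in\cld_k}\ 2^{k\alpha}|f(J)|,\qquad 0<\alpha\le 1.
\]
It is nondecreasing in $\alpha$, and it is finite when $f$ is $\alpha$-H\"older continuous.

Gronwall's lemma will be used in the following form. If $A$ is continuous and nondecreasing with $A_0=0$, and a continuous function $\phi$ satisfies $\phi_t\le a+\int_0^t\phi_s\,dA_s$ for all $t$, then $\phi_t\le ae^{A_t}$ for all $t$.

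\subsection{Fractional Brownian motion}
Fix $H\in(\frac12,1)$. The fBm $B^H$ is a continuous centered Gaussian process on a complete probability space. Its $d$ components are independent, and each has covariance $\frac12(s^{2H}+t^{2H}-|t-s|^{2H})$. Thus for intervals $J,J'$ we have $\EE[B^{H,i}(J)B^{H,j}(J')]=\delta_{i,j}\,\rho(J,J')$, where
\begin{equation}\label{rho}
\rho(J,J')=H(2H-1)\int_J\int_{J'}|s-t|^{2H-2}\,ds\,dt\ge0,\qquad \rho(J,J)=|J|^{2H}.
\end{equation}

Let $\cll$ be the closed linear span of the variables $B^{H,i}_t$ in $L^2(\PP)$. Its elements are jointly Gaussian and centered. For $\xi\in\cll$ define the path $h_\xi(t)=\EE[\xi B^H_t]$. The map $\xi\mapsto h_\xi$ is linear and injective. The Cameron--Martin space and its balls are
\[
\clh=\{h_\xi:\xi\in\cll\},\qquad \|h_\xi\|_{\clh}^2=\EE\xi^2,\qquad
S_N=\{v\in\clh:\tfrac12\|v\|_{\clh}^2\le N\}.
\]

\begin{remark}
This is the Hilbert space used in \cite{BS}. Indeed, it depends only on the law of $B^H$, so we may take $B^H_t=\int_0^1K_H(t,s)\,dB_s$, with $B$ a Brownian motion and $K_H$ the usual Volterra kernel. The integral operator $K_H$ is injective on $L^2$ \cite[Theorem 2.1]{DU}. Hence $\cll$ consists of all the Wiener integrals $\xi=\int_0^1\dot h\cdot dB$ with $\dot h\in L^2([0,1]:\RR^d)$, and for these $h_\xi=K_H\dot h$ and $\EE\xi^2=\|\dot h\|_{L^2}^2$. The kernel plays no further role.
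\end{remark}

\section{Results}
The LDP rests on one probabilistic statement and one deterministic statement.

\subsection{A decomposition of fBm}
Outside an event of exponentially small probability, $\sqrt\veps B^H$ is a small perturbation of a path in $S_N$.

\begin{proposition}\label{prop:dec}
Let $0<\beta<H$ and $N,\delta>0$. There are an integer $\ell$ and a decomposition $B^H=V+W$, with $V$ an $\clh$-valued random variable, such that for all $\veps\in(0,1)$,
\[
\PP(\sqrt\veps\, V\notin S_N)\le e^N\veps^{-\ell/2}e^{-N/\veps},\qquad
\PP(\sqrt\veps\,[W]_\beta>\delta)\le 6d\,e^{-N/\veps}.
\]
\end{proposition}

\subsection{Stability around Cameron--Martin paths}
\begin{assumption}\label{assum}
The coefficients $b$ and $\sigma$ are Borel measurable, and there are $L>0$ and $\lambda\in(1-H,1]$ such that, for all $s,t\in[0,1]$ and $x,y\in\RR^m$,
\begin{gather*}
|b(t,x)-b(t,y)|\le L|x-y|,\qquad |\sigma(t,x)-\sigma(s,y)|\le L\big(|t-s|^\lambda+|x-y|\big),\\
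\max\{|b(t,x)|,|\sigma(t,x)|\}\le L(1+|x|).
\end{gather*}
\end{assumption}

Fix any exponents $\mu$ and $\beta$ with
\begin{equation}\label{exponents}
1-H<\mu\le\min\{\lambda,\tfrac12\},\qquad 1-\mu<\beta<H.
\end{equation}
In particular $\mu\le\frac12<\beta$. For a continuous path $g$ in $\RR^d$, consider the equation
\begin{equation}\label{ode}
x_t=x_0+\int_0^tb(s,x_s)\,ds+\int_0^t\sigma(s,x_s)\,dg_s,\qquad t\in[0,1].
\end{equation}
A solution is a continuous path $x$ for which the Riemann--Stieltjes integrals exist and \eqref{ode} holds.

\begin{proposition}\label{prop:stab}
Let Assumption \ref{assum} hold.
\begin{itemize}
\item[(a)] For $g=v\in\clh$, equation \eqref{ode} has exactly one solution, denoted by $\clg(v)$. This solution is $H$-H\"older continuous.
\item[(b)] For each $N>0$ there is $C_N\in(0,\infty)$ with the following property. If $v\in S_N$ and $w$ is continuous with $[w]_\beta\le1/C_N$, then every $\mu$-H\"older solution $x$ of \eqref{ode} with $g=v+w$ satisfies
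\[
\|x-\clg(v)\|_\infty\le C_N[w]_\beta .
\]
\end{itemize}
\end{proposition}

\subsection{The large deviation principle}
For $f\in C([0,1]:\RR^m)$ let
\begin{equation}\label{rate}
I(f)=\inf\{\tfrac12\|v\|^2_{\clh}:\ v\in\clh,\ \clg(v)=f\},
\end{equation}
with $\inf\emptyset=\infty$. For a set $E$ of paths write $I(E)=\inf_{f\in E}I(f)$.

\begin{theorem}\label{thm}
Let Assumption \ref{assum} hold. For each $\veps\in(0,1)$, let $X^\veps$ be a random element of $C([0,1]:\RR^m)$ which is almost surely a $\mu$-H\"older solution of \eqref{sde}. Then $\{X^\veps\}$ satisfies the LDP in $C([0,1]:\RR^m)$ with rate function $I$. That is, the sets $\{I\le N\}$, $N<\infty$, are compact, and for all closed $F$ and open $G$,
\[
\limsup_{\veps\to0}\veps\log\PP(X^\veps\in F)\le-I(F),\qquad
\liminf_{\veps\to0}\veps\log\PP(X^\veps\in G)\ge-I(G).
\]
\end{theorem}

\begin{remark}
Theorem \ref{thm} contains \cite[Theorem 3.8]{BS}. The hypotheses there consist of Assumption \ref{assum} together with the existence and H\"older continuity of $\partial_x\sigma$. The process there is the unique pathwise solution from \cite{NR}, whose paths are H\"older continuous of an order above $\frac12$, and hence of order $\mu$. The rate function there is the infimum of $\frac12\|v\|_{\clh}^2$ over those $v$ for which $f$ solves \eqref{ode} with $g=v$. By Proposition \ref{prop:stab}(a) this is \eqref{rate}. The results of \cite{NR} serve only to define that process. The proofs below use neither them nor uniqueness for \eqref{sde}.
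\end{remark}

\section{Proofs}
\subsection{Proof of Proposition \ref{prop:dec}}
\begin{proof}
Since $\beta<H$, we can choose $n\ge1$ such that
\[
\frac{\delta^2\,4^{k(H-\beta)}}{2d}\ge N+k\qquad\text{for all }k>n.
\]
Let $\xi_1,\dots,\xi_\ell$ be an orthonormal basis of the subspace of $\cll$ spanned by the variables $B^{H,i}_{j2^{-n}}$, $1\le i\le d$, $1\le j\le2^n$. The $\xi_j$ are independent standard normal variables. Set
\[
V=\sum_{j=1}^\ell\xi_j\,h_{\xi_j},\qquad W=B^H-V.
\]
Then $\|V\|_{\clh}^2=\sum_j\xi_j^2$, and Markov's inequality gives the first bound:
\[
\PP\Big(\frac12\sum_j\xi_j^2>\frac N\veps\Big)
\le e^{-(1-\veps)N/\veps}\Big(\EE\, e^{(1-\veps)\xi_1^2/2}\Big)^\ell
=e^Ne^{-N/\veps}\veps^{-\ell/2}.
\]

Next, $V^i_t=\sum_j\xi_j\,\EE[\xi_jB^{H,i}_t]$ is the orthogonal projection of $B^{H,i}_t$ onto the above subspace. Therefore $W(J)=0$ almost surely for $J\in\cld_k$ with $k\le n$. Moreover, each $W^i(J)$ is a centered Gaussian variable of variance at most $|J|^{2H}$. So for $J\in\cld_k$ with $k>n$,
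\[
\PP\big(\sqrt\veps\,2^{k\beta}|W(J)|>\delta\big)
\le2d\exp\Big(-\frac{\delta^2\,4^{k(H-\beta)}}{2d\veps}\Big)\le 2d\,e^{-N/\veps}e^{-k}.
\]
Summing over $J$ and $k$ gives the second bound, because $\sum_{k\ge1}(2/e)^k<3$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:stab}}
We first show that Cameron--Martin paths have bounded variation.

\begin{lemma}\label{lem:var}
For $v\in\clh$ and every interval $J\subset[0,1]$, we have $\TV(v;J)\le\|v\|_{\clh}|J|^H$. In particular $[v]_H\le\|v\|_{\clh}$.
\end{lemma}
\begin{proof}
Let $v=h_\xi$. Divide $J$ into finitely many intervals $J_p$, and choose unit vectors $u_p$ with $u_p\cdot v(J_p)=|v(J_p)|$. Then $\sum_p|v(J_p)|=\EE[\xi\eta]$, where $\eta=\sum_pu_p\cdot B^H(J_p)$. By \eqref{rho},
\[
\EE\eta^2=\sum_{p,q}(u_p\cdot u_q)\,\rho(J_p,J_q)\le\sum_{p,q}\rho(J_p,J_q)=|J|^{2H}.
\]
Now apply the Cauchy--Schwarz inequality.
\end{proof}

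\begin{lemma}\label{lem:dyadic}
Let $\mu,\beta$ be as in \eqref{exponents}, and put $c=\sum_{k\ge0}2^{k(1-\mu-\beta)}<\infty$.
\begin{itemize}
\item[(a)] If $z$ is continuous and $z_0=0$, then $\|z\|_\infty\le3[z]_\beta$.
\item[(b)] Let $f,w$ be continuous with $[f]_\mu,[w]_\beta<\infty$, and suppose that the Riemann--Stieltjes integrals $z_t=\int_0^tf_s\,dw_s$ exist. Then $[z]_\beta\le(\|f\|_\infty+c[f]_\mu)[w]_\beta$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The binary expansion of $t$ writes $z_t$ as a sum of increments $z(J)$, with at most one $J$ from each $\cld_k$, $k\ge1$. Since $\beta>\frac12$, we have $\sum_{k\ge1}2^{-k\beta}<3$.

(b) Fix a dyadic interval $J$, and let $\Sigma_k$ be the left-point Riemann sum over its division into $2^k$ equal pieces. Then $\Sigma_k\to z(J)$ and $|\Sigma_0|\le\|f\|_\infty[w]_\beta|J|^\beta$. Splitting a piece into its left and right halves $J',J''$ changes the sum by $f(J')w(J'')$. Hence
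\[
|\Sigma_{k+1}-\Sigma_k|\le2^k[f]_\mu[w]_\beta\,(2^{-k-1}|J|)^{\mu+\beta}
\le 2^{k(1-\mu-\beta)}[f]_\mu[w]_\beta|J|^\beta .
\]
Summing over $k$ proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
Let $v\in S_N$, and put $A_t=L\big(t+\TV(v;[0,t])\big)$ and $\kappa=L(1+\sqrt{2N})$. By Lemma \ref{lem:var}, $A(J)\le\kappa|J|^H$ for every interval $J$. For a continuous path $x$ define
\[
(Tx)_t=x_0+\int_0^tb(s,x_s)\,ds+\int_0^t\sigma(s,x_s)\,dv_s .
\]
Assumption \ref{assum} gives, for continuous $x$ and $y$,
\begin{equation}\label{T}
|(Tx)(J)|\le\int_J(1+|x_s|)\,dA_s,\qquad
|(Tx)_t-(Ty)_t|\le\int_0^t|x_s-y_s|\,dA_s .
\end{equation}

(a) By the second inequality, $T$ is a contraction with constant $\frac12$ on $C([0,1]:\RR^m)$ for the norm $\sup_te^{-2A_t}|x_t|$. Its unique fixed point is $H$-H\"older continuous by the first inequality.

(b) Let $y=\clg(v)$ and $z_t=\int_0^t\sigma(s,x_s)\,dw_s$. This integral exists, being the difference of the integrals against $v+w$ and $v$. We have
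\[
x=Tx+z,\qquad y=Ty,
\]
so $z$ is continuous. Since $\mu\le\lambda$, we have $[\sigma(\cdot,x_\cdot)]_\mu\le L(1+[x]_\mu)$, and Lemma \ref{lem:dyadic}(b) gives
\begin{equation}\label{z}
[z]_\beta\le L\big(1+\|x\|_\infty+c+c[x]_\mu\big)[w]_\beta<\infty .
\end{equation}
By \eqref{T} and Lemma \ref{lem:dyadic}(a), Gronwall's lemma applies to $1+|x_t|$ and to $|x_t-y_t|$. It yields
\begin{equation}\label{gronwall}
1+\|x\|_\infty\le e^\kappa\big(1+|x_0|+3[z]_\beta\big),\qquad
\|x-y\|_\infty\le3e^\kappa[z]_\beta .
\end{equation}
The first inequality in \eqref{T} also gives $[x]_\mu\le\kappa(1+\|x\|_\infty)+[z]_\beta$. Inserting these bounds on $\|x\|_\infty$ and $[x]_\mu$ into \eqref{z}, we get
\[
[z]_\beta\le C\big(1+[z]_\beta\big)[w]_\beta,
\]
where $C>0$ depends only on $L$, $c$, $\kappa$ and $|x_0|$. If $C[w]_\beta\le\frac12$, then $[z]_\beta\le2C[w]_\beta$, because $[z]_\beta$ is finite. By \eqref{gronwall}, the claim holds with $C_N=6e^\kappa C$.
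\end{proof}

\subsection{Proof of Theorem \ref{thm}}
\begin{proof}
Write $\Gamma_N=\clg(S_N)$.

\medskip
\emph{Compactness of level sets.} Since $\{I\le N\}=\bigcap_{N'>N}\Gamma_{N'}$, it is enough to show that each $\Gamma_N$ is compact. Any sequence in $S_N$ has a subsequence $v^n$ that converges weakly to some $v\in S_N$. Put $w^n=v^n-v$. By Lemma \ref{lem:var}, increments are bounded linear maps on $\clh$, so $w^n(J)\to0$ for each $J$. The same lemma gives
\[
2^{k\beta}|w^n(J)|\le2\sqrt{2N}\,2^{-k(H-\beta)},\qquad J\in\cld_k,
\]
which is small for large $k$, uniformly in $n$. Hence $[w^n]_\beta\to0$. Now $\clg(v^n)$ solves \eqref{ode} with $g=v+w^n$, so Proposition \ref{prop:stab} shows that $\clg(v^n)\to\clg(v)$ uniformly.

\medskip
\emph{The bound for closed sets.} We may assume that $F\ne\emptyset$ and $I(F)>0$. Let $0<N<I(F)$. The compact set $\Gamma_N$ does not meet $F$, so there is $\delta\in(0,1/C_N]$ with $C_N\delta<\operatorname{dist}(\Gamma_N,F)$. Decompose $B^H=V+W$ as in Proposition \ref{prop:dec}. If $\sqrt\veps\,V\in S_N$ and $\sqrt\veps\,[W]_\beta\le\delta$, then Proposition \ref{prop:stab}(b) places $X^\veps$ within distance $C_N\delta$ of $\Gamma_N$, and thus outside $F$. Therefore
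\[
\PP(X^\veps\in F)\le\big(e^N\veps^{-\ell/2}+6d\big)e^{-N/\veps}.
\]
This gives $\limsup_{\veps\to0}\veps\log\PP(X^\veps\in F)\le-N$. Now let $N$ increase to $I(F)$.

\medskip
\emph{The bound for open sets.} We may assume that $I(G)<\infty$. Take any $v\in\clh$ with $\clg(v)\in G$. Write $v=rh_\xi$, where $r=\|v\|_{\clh}$ and $\xi\in\cll$ is standard normal. The process $U=B^H-\xi h_\xi$ satisfies $\EE[\xi U_t]=0$ for all $t$. As $U$ and $\xi$ are jointly Gaussian, they are independent.

Letting $\veps\to0$ in Proposition \ref{prop:dec} shows that $[W]_\beta<\infty$ almost surely. Since $U-W$ takes values in $\clh$, Lemma \ref{lem:var} gives the same for $[U]_\beta$. Choose $R$ with $\PP([U]_\beta\le R)\ge\frac12$. On the event
\[
E_\veps=\big\{|\xi-r/\sqrt\veps|\le1,\ [U]_\beta\le R\big\}
\]
we have
\[
[\sqrt\veps B^H-v]_\beta=\big[(\sqrt\veps\,\xi-r)h_\xi+\sqrt\veps\,U\big]_\beta\le\sqrt\veps\,(1+R).
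\]
As $G$ is open, Proposition \ref{prop:stab}(b) shows that, for all small $\veps$, we have $X^\veps\in G$ almost surely on $E_\veps$. By independence, for such $\veps$,
\[
\PP(X^\veps\in G)\ge\frac12\,\PP\big(|\xi-r/\sqrt\veps|\le1\big)
\ge\frac1{\sqrt{2\pi}}\exp\Big(-\frac12\Big(\frac r{\sqrt\veps}+1\Big)^2\Big).
\]
Hence $\liminf_{\veps\to0}\veps\log\PP(X^\veps\in G)\ge-\frac12\|v\|_{\clh}^2$. The supremum of the right side over all such $v$ is $-I(G)$.
\end{proof}

\end{document}
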